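# The Kneser–Tits and rationality problems for pseudo-split groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fields over which all simply connected pseudo-split groups of minimal type have the Kneser–Tits property, and those over which they are all rational varieties. We also show that every imperfect field carries a pseudo-split absolutely pseudo-simple group that is unirational but not stably rational. The counterexamples persist over separably closed fields.

## 1. Introduction

Let $k$ be a field and $G$ a pseudo-split pseudo-semisimple $k$-group. Thus $G$ is smooth, connected, affine and perfect, it has a split maximal torus, and it has no non-trivial smooth connected unipotent normal $k$-subgroup. When $G$ is reductive, two classical facts hold. The variety $G$ is rational, and if $G$ is simply connected then $G(k)$ equals the subgroup $G(k)^+$ generated by the $k$-points of the root groups. The *rationality problem* and the *Kneser–Tits problem* ask how far these facts extend. Both fail for some non-split semisimple groups [Pla76], but those failures disappear over a separable closure; see [Gil09] for a survey and [Čes26] for recent progress.

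In the pseudo-reductive setting it is known that $G$ is unirational [CGP15, Prop. A.2.11], and the Whitehead group $W(k,G)=G(k)/G(k)^+$ is studied in [BČS25]. Unirational groups over imperfect fields are the subject of [Ach19] and [Ros23]. To our knowledge, neither problem has been decided for pseudo-split groups. Nor was it known whether a unirational linear algebraic group over a separably closed field must be rational.

Call $G$ *simply connected* if the maximal reductive quotient of $G_{\bar k}$ is. We prove that simply connected groups of minimal type have both properties outside characteristic $2$. In characteristic $2$ the answer is as follows (Theorems 3.1 and 4.1).

| Property | Holds for all simply connected $G$ of minimal type if and only if |
|---|---|
| $W(k,G)=1$ | $[k:k^2]\le 4$ |
| $W(k,G)=1$ when the root system is reduced | $[k:k^2]\le 8$ |
| $G$ is rational | $[k:k^2]\le 8$ |

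Without these two hypotheses on $G$, rationality fails over **every** imperfect field (Theorem 4.3).

Our starting point is the method of Bate, Röhrle, Sercombe and Stewart [BRSS]. They generate an abstract group from subspaces of root groups inside a Weil restriction, give it a $(B,N)$-pair, and compare its big cell with that of its Zariski closure. Their main construction includes the points of a Cartan subgroup among the generators. If these are left out, the same comparison computes $W(k,G)$. Their inclusion $\mathrm{SO}_{2n+1}\subset k^{2n}\rtimes\mathrm{Sp}_{2n}$ then gives the first counterexamples, because the projection to $\mathrm{Sp}_{2n}$ squares the parameters of the very short root groups.

In Section 2 we reduce both problems to subgroups of the multiplicative group of a purely inseparable extension, and introduce some additive characters of that group.

In Section 3 we solve the Kneser–Tits problem. Over separably closed fields we compute the Whitehead groups of the counterexamples exactly.

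In Section 4 we find an obstruction to rationality by differentiating along rational curves. As a by-product, Noether's problem has a negative answer for a commutative infinitesimal group scheme over every imperfect field.

## 2. Set-up

Over a perfect field $G$ is split semisimple, so from now on $k$ is imperfect of characteristic $p$. The letter $K$ denotes a finite purely inseparable extension of $k$, and $\mathrm R_{K/k}$ is Weil restriction. We write $\underline S$ for the vector group of a $k$-vector space $S$. When $p=2$, the notation $K^2$ means the subfield of squares.

For an additive group $V$ with $k\subseteq V\subseteq K$, let $\langle V\rangle\subseteq K^\times$ be the group generated by $V\setminus\{0\}$. Let $V^*$ be its Zariski closure in $\mathrm R_{K/k}(\mathbb G_m)$. We use two elementary facts.

- **(F1)** A $k^p$-subspace $V$ of $K$ is dense in $\underline{kV}$, where $kV$ is its $k$-span. If it contains $k$, then $V^*=(kV)^*$ is generated by the variety $\underline{kV}\cap \mathrm R_{K/k}(\mathbb G_m)$. Its formation therefore commutes with separable extension of $k$.
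- **(F2)** If $V$ is a subspace over a subfield $F$ of finite index in $K$, and $2\dim_FV>[K:F]$, then $\langle V\rangle=K^\times$. Indeed $cV\cap V\neq0$ for every $c\in K^\times$.

### 2.1. The Whitehead group

Let $T$ be a split maximal torus of $G$ and put $C=Z_G(T)$. Choose $K$ so that the geometric unipotent radical of $G$ is defined over it. By [CGP15, Thm. 3.4.6] there is a split semisimple subgroup $L\supseteq T$ such that $L_K$ maps isomorphically onto the maximal reductive quotient of $G_K$. The quotient map corresponds to a homomorphism
$$\pi:G\to \mathrm R_{K/k}(L_K)$$
which is the natural inclusion on $L$. To say that $G$ is of *minimal type* means that $C\cap\ker\pi=1$ as a scheme.

The roots of $L$ are the non-multipliable roots of $G$ [CGP15, Thm. 2.3.10]. Fix a pinning of $L$, with base $\Delta$, root homomorphisms $x_a$, coroots $h_a$ and elements $s_a=x_a(1)x_{-a}(-1)x_a(1)$.

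For a root $a$ of $L$, let $U_a$ be the root group of $G$ attached to the ray through $a$. It is a split unipotent group, and
$$\pi(U_a(k))=x_a(V_a)$$
for an additive group $V_a$ with $k\subseteq V_a\subseteq K$. Conjugation by the $s_b$ shows that $V_a$ depends only on the Weyl orbit of $a$. Let $K_a$ be the field generated by $V_a$.

The Bruhat decomposition [CGP15, Thm. C.2.8] gives $G(k)=G(k)^+C(k)$. In particular $G(k)^+$ is normal.

**Proposition 2.1.** *Suppose $G$ is simply connected and of minimal type.*

1. *If $p\ne2$ then $V_a=K_a$. If $p=2$ then $V_a$ is a $K_a^2$-subspace of $K_a$. If the root system of $G$ is reduced then $V_a$ is also a $k$-subspace.*
2. *$C\cong\prod_{a\in\Delta}V_a^*$, and $G$ has a dense open subset isomorphic to $\mathbb A^N\times C$ for some $N$.*
3. *$W(k,G)\cong\prod_{a\in\Delta}V_a^*(k)/\langle V_a\rangle$.*

*Proof.* The closure of $(\ker\pi)(k_s)$ is a smooth unipotent normal $k$-subgroup of $G$. It is therefore finite étale, hence central, hence contained in $C\cap\ker\pi=1$. So $\pi$ is injective on $G(k)$.

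For $v\in K^\times$ we have
$$x_{-a}(v)=x_a(v^{-1})\,h_a(-v^{-1})\,s_a\,x_a(v^{-1}).\tag{2.1}$$
Let $0\ne v\in V_a$, and let $u\in U_{-a}(k)$ map to $x_{-a}(v)$. The Bruhat decomposition of the centraliser of $(\ker a)^0_{\rm red}$ gives $u=u'cs_au''$ with $u',u''\in U_a(k)$ and $c\in C(k)$. Apply $\pi$ and compare with (2.1). This shows that $v^{-1}\in V_a$ and $\pi(c)=h_a(-v^{-1})$. Hence $h_a(\langle V_a\rangle)\subseteq\pi(C(k)\cap G(k)^+)$. As $C(k)$ normalises every $U_b(k)$, we obtain
$$v^{\langle b,a^\vee\rangle}V_b=V_b\qquad(0\ne v\in V_a).\tag{2.2}$$

In particular $v^2V_a\subseteq V_a$. For $p=2$ this makes $V_a$ a $K_a^2$-subspace. For $p\neq2$ it shows that $V_a$ is closed under squaring, and so under products. If the root system is reduced, then $U_a$ is a vector group on which $T$ acts linearly through $a$ [CGP15, Lem. 2.3.8]. The equivariant map $\pi|_{U_a}$ is then linear. This proves (1).

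Let $U^\pm$ be the subgroups generated by the positive and by the negative root groups. Each is directly spanned by those root groups in any order [CGP15, Thm. 3.3.11]. Put
$$\mathscr C=\prod_{a\in\Delta}h_a(\langle V_a\rangle),\qquad \mathscr B=\mathscr C\,\pi(U^+(k)),\qquad \mathscr N=\langle\mathscr C,\ s_a\mid a\in\Delta\rangle .$$
We have $s_bh_a(v)s_b^{-1}=h_a(v)h_b(v^{-\langle b,a^\vee\rangle})$, so $\mathscr C$ is normal in $\mathscr N$ by (2.2). The $s_a$ generate an extension of the Weyl group by the group generated by the $h_a(-1)$. Thus $\mathscr N\cap T(K)=\mathscr C$.

We claim that $\pi(G(k)^+)=\mathscr{BNB}$. It suffices to show that the right side is stable under left multiplication by $s_a$ for $a\in\Delta$. Let $n\in\mathscr N$. Since $s_a$ permutes the positive roots other than $a$, we have $s_a\mathscr Bn\subseteq\mathscr Bs_ax_a(V_a)n$.

- If $n^{-1}a>0$, this lies in $\mathscr Bs_an\mathscr B$.
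- If $n^{-1}a<0$, take $0\neq v\in V_a$. By (2.1), the element $s_ax_a(v)n=x_{-a}(-v)s_an$ lies in $\mathscr Bs_ax_a(V_a)s_an$. The first case now applies to $s_an$.

This proves the claim. The Bruhat decomposition of $L(K)$ then gives
$$\pi(C(k)\cap G(k)^+)=\mathscr C.\tag{2.3}$$

The root groups generate $G$ [CGP15, Lem. 3.1.5] and have dense sets of $k$-points, so $G(k)^+$ is dense in $G$. Multiplication $U^-\times C\times U^+\to G$ is an open immersion [CGP15, Prop. 2.1.8]. If an element of $G(k)^+$ lies in this big cell, then so do its three components lie in $G(k)^+$. Therefore $C(k)\cap G(k)^+$ is dense in $C$.

Finally, $\pi$ embeds $C$ in $\mathrm R_{K/k}(T_K)$, and the simple coroots identify the latter with $\prod_{a\in\Delta}\mathrm R_{K/k}(\mathbb G_m)$. So (2.3) gives (2) and (3). ∎

**Remark 2.2.** The description of $C$ is known; see [CGP15, Ch. 9] and [CP16, Ch. 3]. The $(B,N)$-pair and the comparison of big cells follow [BRSS, Lems. 3.6, 3.7].

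### 2.2. Two families of groups

Let $p=2$. We recall two constructions. Both produce groups that are pseudo-split, absolutely pseudo-simple, simply connected and of minimal type.

**Type $A_1$.** Let $V$ be a $kK^2$-subspace of $K$ that contains $1$ and generates $K$. The copies of $\underline V$ in the two root groups of $\mathrm R_{K/k}(\mathrm{SL}_2)$ generate a group $H_V$ with $V_a=V$ [CGP15, §9.1].

**Type $BC_n$, $n\geq1$.** Let $V'$ be a $kK^2$-subspace of $K$ containing $1$. Let $V^{(2)}$ be a non-zero finite-dimensional $K^2$-subspace with $V^{(2)}\cap V'=0$. Assume that $V^{(2)}\oplus V'$ generates $K$.

The construction of [BRSS, Def. 3.3] takes place in a Weil restriction of $k^{2n}\rtimes\mathrm{Sp}_{2n}$. It parametrises the very short root groups, which come from $\mathrm{SO}_{2n+1}$, by the square roots of the elements of $V^{(2)}$. The short and long root groups are parametrised by $K$ and $V'$. Write $G_n(V^{(2)},V')$ for the derived group.

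By [BRSS, Lem. 3.7, Prop. 3.8, Lem. 3.10], this group has the stated properties and $\pi$ is induced by the projection to $\mathrm{Sp}_{2n}$. That projection sends the very short root element with parameter $t$ to the long root element with parameter $t^2$. Hence $V_a=K$ for the short simple roots of $L=\mathrm{Sp}_{2n}$, while
$$V_a=V^{(2)}\oplus V'\quad\text{for the long simple root.}\tag{2.4}$$
This last space need not be a $k$-subspace.

### 2.3. Additive characters

Keep $p=2$. Let $K=F(\theta_1,\dots,\theta_r)$, where $\theta_i^2\in F$ and $[K:F]=2^r$. The monomials $\theta_I=\prod_{i\in I}\theta_i$ form an $F$-basis, and we write $c=\sum c_I\theta_I$. Put $\partial_i=\partial/\partial\theta_i$ and
$$V_{\rm lin}=F+F\theta_1+\dots+F\theta_r .$$

**Lemma 2.3.** *For $I\ne\emptyset$ there are homomorphisms $z_I:\mathrm R_{K/F}(\mathbb G_m)\to\mathbb G_a$, with differentials $c\mapsto c_I$, having the following properties.*

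1. *The element $u_i=\partial_ic/c$ satisfies $u_i=u_i^2\,\theta_i+\sum_{I\ni i}z_I(c)\,\theta_{I\setminus\{i\}}$.*
2. *If $c\in K^\times$ and $u_i\ne0$, then $\partial_i(c/u_i)=0$.*
3. *$\langle V_{\rm lin}\rangle=\{c\in K^\times\mid z_I(c)=0\text{ whenever }|I|\ge3\}$.*

*Proof.* Let $c$ be a unit of $K\otimes_FA$, for an $F$-algebra $A$. Since $\partial_i^2=0$, we have $\partial_iu_i=u_i^2\in A$. This gives (2), and it gives an expansion of the shape in (1). The coefficient of $\theta_{I\setminus\{i\}}$ does not depend on the choice of $i\in I$, because $\partial_ju_i=\partial_iu_j$. The map $c\mapsto u_i$ is a homomorphism with differential $\partial_i$, so the $z_I$ are as stated.

For $0\neq v=a+\sum b_i\theta_i\in V_{\rm lin}$ we have $\partial_iv/v=b_iv/v^2$. Hence
$$z_{ij}(v)=b_ib_j/v^2,\qquad z_I(v)=0\quad(|I|\ge3).\tag{2.5}$$
Conversely, suppose $z_I(c)=0$ for all $|I|\ge3$. Then $u_r\in V_{\rm lin}$ by (1). After dividing $c$ by $u_r$ if it is non-zero, we have $c\in F(\theta_1,\dots,\theta_{r-1})$ by (2). Induction on $r$ proves (3). ∎

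The $z_I$ are coordinates of the logarithmic form $dc/c$ familiar from Cartier's theory. Part (3) is a version of the Cartan–Dieudonné theorem for a totally singular quadratic form.

## 3. The Kneser–Tits problem

In this section we prove the following.

**Theorem 3.1.** *Consider the pseudo-split pseudo-semisimple $k$-groups $G$ that are simply connected and of minimal type.*

1. *We have $W(k,G)=1$ if $p\ne2$, or if $p=2$ and $[k:k^2]\le4$, or if $p=2$, $[k:k^2]\le8$ and the root system of $G$ is reduced.*
2. *If $p=2$ and $[k:k^2]\ge8$, then for every $n\ge1$ there is such a group with root system $BC_n$ and $W(k,G)$ infinite.*
3. *If $p=2$ and $[k:k^2]\ge16$, there is such a group with root system $A_1$ and $W(k,G)$ infinite.*

We need three lemmas, in all of which $p=2$.

**Lemma 3.2.** *Put $F=kK^2$ and suppose $[K:F]\le8$. Let $V$ be an $F$-subspace of $K$ that contains $1$ and generates $K$. Then $V^*$ is rational and $V^*(k)=\langle V\rangle$.*

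*Proof.* We may choose the generators $\theta_1,\dots,\theta_r$ of §2.3 in $V$, so that $V\supseteq V_{\rm lin}$. Unless $r=3$ and $V=V_{\rm lin}$, fact (F2) gives $\langle V\rangle=K^\times$, and we are done.

In the remaining case Lemma 2.3 gives $\langle V\rangle=Y(F)$, where $Y=\ker z_{123}$. The element $c^2z_{123}(c)$ is the coefficient of $\theta_2\theta_3$ in $c\,\partial_1c$. So $Y$ is open in the split quadric
$$c_\emptyset c_{123}+c_1c_{23}+c_2c_{13}+c_3c_{12}=0 .$$
Thus $Y$ is smooth, connected and rational over $F$. It follows that $\mathrm R_{F/k}(Y)$ is smooth, connected [CGP15, Prop. A.5.9] and rational over $k$. Its $k$-points are therefore dense, and it equals $V^*$. ∎

**Lemma 3.3.** *Let $E$ be a field with $k^2\subseteq E\subsetneq k$, and let $\phi\in k(X)$ have non-zero derivative. Then the values of $\phi$ on $k$ meet infinitely many cosets of $E$.*

*Proof.* Choose $\tau\in k\setminus E$ and an $E$-derivation $D$ of $k$ with $D\tau=1$. Then
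$$D(\phi(\lambda))=\phi^D(\lambda)+\phi'(\lambda)D\lambda,$$
where $\phi^D$ is obtained by letting $D$ act on coefficients. The right side is a non-constant rational function of $(\lambda,D\lambda)$. These pairs are dense in $\mathbb A^2$, since they include all $(\alpha^2+\beta^2\tau,\beta^2)$ with $\alpha,\beta\in k$. So $D(\phi(\lambda))$ takes infinitely many values. ∎

For the third lemma take $r=4$ in §2.3, with $F\supseteq k$. Put $\omega=\theta_1\theta_2+\theta_3\theta_4$ and
$$V_\omega=V_{\rm lin}\oplus F\omega .$$
Define additive characters
$$\xi=z_{134}\theta_1+z_{234}\theta_2+z_{123}\theta_3+z_{124}\theta_4+z_{1234}\,\omega,\qquad \chi=z_{1234}+\xi^2 .$$
Then $\chi$ is a homomorphism $\mathrm R_{K/F}(\mathbb G_m)\to\mathbb G_a$ with differential $c\mapsto c_{1234}$. In particular it is smooth and surjective. We also write $\chi$ for its Weil restriction to $k$.

**Lemma 3.4.** *We have $\langle V_\omega\rangle=\{c\in K^\times\mid\chi(c)\in F^2\}$ and $V_\omega^*=\chi^{-1}(\underline{kF^2})$.*

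*Proof.* Let $0\ne v=a+\sum b_i\theta_i+e\omega\in V_\omega$. Expanding $\partial_1v/v=(b_1+e\theta_2)v/v^2$ gives $z_{1234}(v)=e^2/v^2$ and $z_{134}(v)=b_1e/v^2$. The other three coefficients of $\xi$ follow by symmetry. Hence
$$\xi(v)=\frac{e(v+a)}{v^2},\qquad \chi(v)=\Big(\frac{ea}{v^2}\Big)^2\in F^2.\tag{3.1}$$

Conversely, suppose $\chi(c)=\epsilon^2$ with $\epsilon\in F$. Put $u=\epsilon+\xi(c)\in V_\omega$. Then $u^2=z_{1234}(c)$, which is also the coefficient of $\omega$ in $u$. If $u=0$ then $\xi(c)=0$. If $u\ne0$ then (3.1) gives $\xi(u)=u+\epsilon=\xi(c)$, so $\xi(c/u)=0$. By Lemma 2.3(3), the kernel of $\xi$ on $K^\times$ is $\langle V_{\rm lin}\rangle$. In both cases, therefore, $c\in\langle V_\omega\rangle$.

For the second equality we may assume by (F1) that $k$ is separably closed. Then the $k$-points of the smooth group $\ker\chi$ are dense in it, so $\ker\chi\subseteq V_\omega^*$. Also $\chi(K^\times)=F$. So $\chi(V_\omega^*)$ is the closure of $F^2$, which is $\underline{kF^2}$. ∎

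*Proof of Theorem 3.1.* (1) By Proposition 2.1 we must show that $V_a^*(k)=\langle V_a\rangle$. For $p\neq2$ this holds because $V_a$ is a field.

Let $p=2$ and $[k:k^2]=2^r$ with $r\le3$. Then $[K_a:K_a^2]=2^r$ as well. The space $V_a$ contains $1$ and a $2$-basis of $K_a$, so its dimension over $K_a^2$ is at least $r+1$. If $r\le2$, then (F2) gives $\langle V_a\rangle=K_a^\times$. If $r=3$ and the root system is reduced, then $V_a$ is a $kK_a^2$-subspace and Lemma 3.2 applies.

(2) Choose $2$-independent elements $t_1,t_2\in k$, and let $K=k(\theta_1,\theta_2)$ with $\theta_i^2=t_i$. Then $K^2=k^2(t_1,t_2)$ is a proper subfield of $k$. Take
$$G=G_n(K^2\theta_1\oplus K^2\theta_2,\ k),\qquad V=k\oplus K^2\theta_1\oplus K^2\theta_2 .$$
Since $\dim_k kV=3$, facts (F1) and (F2) give $V^*=\mathrm R_{K/k}(\mathbb G_m)$. By Proposition 2.1 and (2.4), $W(k,G)\cong K^\times/\langle V\rangle$.

Use §2.3 with $F=k$. We claim that
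$$\langle V\rangle=\{c\in K^\times\mid z_{12}(c)\in K^2\}.$$
For $0\neq v=a+b_1\theta_1+b_2\theta_2\in V$, formula (2.5) gives $z_{12}(v)=b_1b_2/v^2\in K^2$. Conversely, if $z_{12}(c)\in K^2$, then
$$u_1=u_1^2\theta_1+z_1(c)+z_{12}(c)\theta_2\in V.$$
Dividing $c$ by $u_1$ if it is non-zero, we may assume $c\in k(\theta_2)$. Then $c$ lies in $k^\times$ or in $k^\times(k+\theta_2)$, and so in $\langle V\rangle$. This proves the claim.

Thus $z_{12}$ embeds $W(k,G)$ in $k/K^2$. The rational function $\lambda\mapsto z_{12}(1+\lambda\theta_1\theta_2)$ has derivative $1$ at $0$. So the image is infinite by Lemma 3.3.

(3) Choose $2$-independent elements $t_1,\dots,t_4\in k$. Take $F=k$, $\theta_i^2=t_i$ and $G=H_{V_\omega}$. By Lemma 3.4, $V_\omega^*=\mathrm R_{K/k}(\mathbb G_m)$ and $\chi$ embeds $W(k,G)$ in $k/k^2$. The image is infinite by Lemma 3.3, applied to $\lambda\mapsto\chi(1+\lambda\theta_1\theta_2\theta_3\theta_4)$. ∎

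**Remarks 3.5.** (i). If $k$ is separably closed, the smooth maps $z_{12}$ and $\chi$ are surjective on $k$-points. The Whitehead groups in (2) and (3) are then exactly $k/K^2$ and $k/k^2$. Part (2) also applies to the finitely generated field $\mathbb F_2(t_1,t_2,t_3)$.

(ii). The groups in (2) and (3) are rational varieties, by Proposition 2.1(2). For an isotropic, simply connected, absolutely almost simple group, $W(k,G)$ is the group of $R$-equivalence classes [Gil09, Thm. 7.2], and so it vanishes when $G$ is rational. That theorem therefore does not extend to pseudo-simple groups.

(iii). The proof of [BRSS, Prop. 3.12] states in passing that, for the additional groups of type $BC_2$ built there, $G(k)$ is the abstract group generated by the root groups. This can fail. Take $K=k(\theta_1,\dots,\theta_4)$ of degree $16$ with $K^2\subsetneq k$. Take $V'=k$, $V^{(2)}=K^2\theta_1+K^2\theta_2$ and $V''=K_0+K_0\theta_3+K_0\theta_4$, where $K_0=k(\theta_1,\theta_2)$. The character $z_{12}$ of $K_0^\times$ shows as above that $W(k,G)$ is infinite. The abstract group is still dense, which suffices to show that $G$ is perfect.

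(iv). The bound $16$ also occurs in [CP16, App. B], for central extensions by $\alpha_2$ and $\mathbb Z/2$ that are not locally of minimal type. Extracting a square root of $\chi$ gives an inseparable covering of a similar kind. We make no claim about the Whitehead groups of groups that are not of minimal type.

## 4. Rationality

A variety is *separably unirational* if it receives a dominant, generically smooth rational map from an affine space. Stably rational and retract rational varieties have this property. It passes to smooth images and to extensions of the ground field.

**Theorem 4.1.** *If $p\ne2$, or if $p=2$ and $[k:k^2]\le8$, then every pseudo-split pseudo-semisimple $k$-group that is simply connected and of minimal type is rational.*

*If $p=2$ and $[k:k^2]\ge16$, there are such groups with root system $A_1$, and with root system $BC_n$ for each $n\geq1$, that are not separably unirational over any separable extension of $k$.*

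The obstruction is the following. It is in the spirit of Kollár's use of differential forms in positive characteristic [Kol95].

**Lemma 4.2.** *Let $k$ be separably closed, and let $\varphi:C\to\mathrm R_{K/k}(\mathbb G_m)$ be a homomorphism from a smooth connected $k$-group. Let $\mathfrak h\subseteq K$ be the image of $\operatorname{Lie}C$. If $C$ is separably unirational, then $\mathfrak h$ is spanned by the fields $k(c)$ that it contains.*

*Proof.* Choose a rational map $\mathbb A^m\dashrightarrow C$ that is defined and smooth at some $k$-point, and restrict it to the lines through that point. This shows that every element of $\operatorname{Lie}C$ is the logarithmic derivative at $X=0$ of some $\gamma\in C(k(X))$ that is regular at $0$. Put $g=\varphi(\gamma)\in K(X)^\times$. Then
$$g'/g\in\mathfrak h\otimes_kk(X).$$

Since $K$ is separably closed, the monic irreducible polynomials over $K$ have the form $X^{p^e}-c$. Those with $e>0$ have zero derivative. Hence
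$$\frac{g'}g=\sum_i\frac{n_i}{X-c_i},$$
with $n_i\in\mathbb F_p^\times$ and distinct $c_i\in K$. The $c_i$ are non-zero because $g$ is a unit at $0$.

As $K/k$ is purely inseparable, the $c_i$ lie over distinct closed points of $\mathbb A^1_k$. Taking the polar part at a closed point is a $k$-linear operator on $k(X)$, so it preserves $\mathfrak h\otimes_kk(X)$. Therefore each $1/(X-c_i)$ lies in $\mathfrak h\otimes_kk(X)$.

Expanding $1/(X-c_i)=\sum_{j\ge0}c_i^jX^{-j-1}$ gives $k(c_i)\subseteq\mathfrak h$. Finally, $g'(0)/g(0)=-\sum n_i/c_i$ lies in the sum of these fields. ∎

*Proof of Theorem 4.1.* By Proposition 2.1(2), the first assertion follows if each $V_a^*$ is rational. For $p\ne2$ it is $\mathrm R_{K_a/k}(\mathbb G_m)$. For $p=2$ it equals $(kV_a)^*$ by (F1), and Lemma 3.2 applies.

Now let $t_1,\dots,t_4\in k$ be $2$-independent, and put $K=k(\theta_1,\dots,\theta_4)$, where
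$$\theta_1^4=t_1,\qquad \theta_i^2=t_i\quad(i=2,3,4).$$
Then $F:=kK^2=k(\theta_1^2)$ is quadratic over $k$, and $[K:F]=16$. Consider the groups
$$H_{V_\omega}\qquad\text{and}\qquad G_n(K^2\omega,\ V_{\rm lin}).$$
The $k$-span of $K^2\omega\oplus V_{\rm lin}$ is $V_\omega$. By Proposition 2.1 and (F1), a dense open subset of each of these groups has $V_\omega^*$ as a direct factor. So it suffices to show that $V_\omega^*$ is not separably unirational. The $t_i$ stay $2$-independent in any separable extension, so we may assume that $k$ is separably closed.

Here $kF^2=k$, and Lemma 3.4 gives
$$\mathfrak h:=\operatorname{Lie}V_\omega^*=\{c\in K\mid c_{1234}\in k\}.$$
Suppose $k(c)\subseteq\mathfrak h$. We show that the coefficient of $\theta_1\theta_2\theta_3\theta_4$ vanishes on all of $k(c)$.

- Suppose $c^2\in k$. Write $c=\alpha+\beta\theta_1$ with $\alpha,\beta\in F(\theta_2,\theta_3,\theta_4)$. Then $\alpha^2,\beta^2\in k$ while $\theta_1^2\notin k$, so $\beta=0$. Thus $k(c)\subseteq F(\theta_2,\theta_3,\theta_4)$.
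- Suppose $c^2\notin k$. Then $k(c)\supseteq k(c^2)=F$. The coefficient maps $k(c)$ onto an $F$-subspace of $F$ that lies in $k$, and this must be zero.

Since $\theta_1\theta_2\theta_3\theta_4\in\mathfrak h$, these fields do not span $\mathfrak h$. Lemma 4.2 completes the proof. ∎

We now drop the hypotheses of simple connectedness and minimal type.

**Theorem 4.3.** *Let $k$ be any imperfect field of characteristic $p$. There exist*

1. *a smooth connected commutative unipotent $k$-group, and*
2. *a pseudo-split absolutely pseudo-simple $k$-group with root system $A_{p-1}$,*

*each of which is unirational over $k$ but not separably unirational over any separable extension of $k$. In particular, neither is stably rational or retract rational.*

*Proof.* Choose $t\in k\setminus k^p$. Let $q=p$ if $p$ is odd and $q=4$ if $p=2$. Put
$$K=k(\theta),\quad \theta^q=t,\qquad \widetilde K=k(\eta),\quad\eta^p=\theta,\qquad k_1=k(\eta^q)=k(t^{1/p}).$$
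Write $R=\mathrm R_{K/k}(\mathbb G_m)$ and $\widetilde R=\mathrm R_{\widetilde K/k}(\mathbb G_m)$.

Let $\zeta(g)$ be the coefficient of $1$ in $\partial_\theta g/g$, with respect to the basis $1,\theta,\dots,\theta^{q-1}$. Then $\zeta:R\to\mathbb G_a$ is a homomorphism, and its differential takes the coefficient of $\theta$. Define the group scheme
$$C=\{(g,y)\in R\times\mathrm R_{k_1/k}(\mathbb G_a)\mid \zeta(g)=y^p\}.$$

*Step 1: $C$ is a quotient of $\widetilde R$.* For a point $f$ of $\widetilde R$, write
$$\partial_\eta f/f=\sum_{j<q}y_j(f)\,\eta^j,$$
with coefficients over $k_1$. Since $\partial_\theta(f^p)=(\partial_\eta f)^p$, we have $\zeta(f^p)=y_0(f)^p$. So there is a homomorphism
$$\psi:\widetilde R\to C,\qquad f\mapsto(f^p,y_0(f)).$$

Its composite with $C\to R$ is faithfully flat, because $\widetilde K^p$ is dense in $\underline K$ by (F1). The kernel of $C\to R$ is $\mathrm R_{k_1/k}(\alpha_p)$. If $y$ is a point of this kernel, then $f=\sum_{i<p}(y\eta)^i/i!$ satisfies $f^p=1$ and $\partial_\eta f=yf$. So $\psi(f)=(1,y)$.

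Hence $\psi$ is faithfully flat, and $C$ is smooth, connected and unirational. With $Z=\ker\psi$ we have
$$Z\subseteq\mathrm R_{\widetilde K/k}(\mu_p),\qquad \mathrm R_{\widetilde K/k}(\mu_p)/Z\cong\mathrm R_{k_1/k}(\alpha_p).\tag{4.1}$$

*Step 2: $C$ is not separably unirational.* The construction commutes with separable extension, so assume $k$ is separably closed. The map $y\mapsto y^p$ has zero differential. So the image $\mathfrak h$ of $\operatorname{Lie}C$ in $K$ is the span of the $\theta^i$ with $0\le i<q$ and $i\ne1$.

Any field $k(c)\subseteq\mathfrak h$ is a proper subfield of $K$, and so it lies in $k(\theta^p)$. But $q\ge3$, so $\theta^{q-1}$ belongs to $\mathfrak h$ and not to $k(\theta^p)$. Now Lemma 4.2 applies.

*Step 3: the two groups.* The quotient of $C$ by its maximal torus $\mathbb G_m$ is unipotent and unirational. Its product with $\mathbb G_m$ is birational to $C$. This proves (1).

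For (2), regard $Z$ as a central subgroup of $\mathrm R_{\widetilde K/k}(\mathrm{SL}_p)$ and put
$$G=\mathrm R_{\widetilde K/k}(\mathrm{SL}_p)/Z .$$
This group is pseudo-split, perfect [CGP15, Prop. 1.3.4] and unirational.

Let $N$ be a smooth connected unipotent normal subgroup of $G_{k_s}$. The image of $N(k_s)$ in $\mathrm{PGL}_p(\widetilde K\otimes_kk_s)$ is unipotent and is normalised by a Zariski-dense subgroup, so it is trivial. By (4.1), $N(k_s)$ therefore lies in $\alpha_p(k_1\otimes_kk_s)=0$. So $G$ is pseudo-reductive. It is absolutely pseudo-simple by [CGP15, Lem. 3.1.2].

The centre $\mu_p$ of $\mathrm{SL}_p$ lies in the image of $x\mapsto\operatorname{diag}(x,\dots,x,x^{1-p})$, which is a direct factor of the diagonal torus. A Cartan subgroup of $G$ is thus isomorphic to $C\times\widetilde R^{\,p-2}$. The big cell of $G$ maps smoothly onto $C$, so (2) follows from Step 2. ∎

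**Corollary 4.4.** *Let $k$ be a separably closed field. Every unirational smooth connected affine $k$-group is rational if and only if $k$ is algebraically closed.*

*Proof.* Over an algebraically closed field every smooth connected affine group is rational [Bor91, 14.14]. A separably closed field that is not algebraically closed is imperfect, so Theorem 4.3 gives the converse. ∎

**Corollary 4.5.** *Over every imperfect field $k$ there is a commutative infinitesimal group scheme with a generically free linear representation whose field of invariants is not stably rational, even over $k_s$.*

*Proof.* Keep the notation of Theorem 4.3, and let $Z_m$ be the $m$-th Frobenius kernel of $Z$. For large $m$ the quotient $Z/Z_m$ is smooth [SGA3, VII$_A$, 8.3]. Then $\widetilde R/Z_m\to C$ is smooth and surjective, so $\widetilde R/Z_m$ is not separably unirational over $k_s$.

The group $Z_m$ acts linearly on $\underline{\widetilde K}$ by multiplication, and freely on the dense open subset $\widetilde R$. Its field of invariants is the function field of $\widetilde R/Z_m$. ∎

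**Remark 4.6.** Extensions by $\mathrm R_{k_1/k}(\alpha_p)$ are basic in Rosengarten's structure theory of permawound unipotent groups [Ros24]. Corollary 4.5 is an inseparable counterpart of Swan's counterexample to Noether's problem [Swa69], where the obstruction is Galois-theoretic and vanishes over $k_s$.

## References

[Ach19] R. Achet, *Unirational algebraic groups*, preprint, 2019.

[BČS25] A. Bouthier, K. Česnavičius and F. Scavia, *Generically trivial torsors under constant groups*, preprint, 2025.

[Bor91] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.

[BRSS] M. Bate, G. Röhrle, D. Sercombe and D. I. Stewart, *A construction of pseudo-reductive groups with non-reduced root systems*, arXiv preprint, 2022.

[Čes26] K. Česnavičius, *Kneser–Tits over fields of cohomological dimension $\le2$*, with an appendix by A. Bouthier and F. Scavia, arXiv:2611.27803.

[CGP15] B. Conrad, O. Gabber and G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge University Press, 2015.

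[CP16] B. Conrad and G. Prasad, *Classification of pseudo-reductive groups*, Ann. of Math. Studies 191, Princeton University Press, 2016.

[Gil09] P. Gille, *Le problème de Kneser–Tits*, Séminaire Bourbaki, exp. 983, Astérisque 326 (2009).

[Kol95] J. Kollár, *Nonrational hypersurfaces*, J. Amer. Math. Soc. 8 (1995).

[Pla76] V. P. Platonov, *The Tannaka–Artin problem and reduced $K$-theory*, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).

[Ros23] Z. Rosengarten, *Rigidity and unirational groups*, preprint, 2023.

[Ros24] Z. Rosengarten, *Permawound unipotent groups*, Transform. Groups (2024).

[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes I*, Lecture Notes in Math. 151, Springer, 1970.

[Swa69] R. G. Swan, *Invariant rational functions and a problem of Steenrod*, Invent. Math. 7 (1969).
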